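\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[plainpages=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{Uniqueness theorems for axially symmetric\\ Ricci shrinkers on orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study complete $n$-dimensional Ricci shrinkers, on manifolds or orbifolds, that are invariant under $\SO(n-1)$. We prove that the Weyl tensor vanishes identically as soon as it vanishes at the critical points of the potential. In particular, the Gaussian shrinker and its finite quotients are the only such shrinkers whose soliton vector field has isolated zeros. No K\"ahler, curvature or asymptotic assumption is made.
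\end{abstract}

\tableofcontents

\section{Introduction}

A Ricci shrinker $(M^n,g,f)$ consists of a complete connected Riemannian manifold or orbifold and a smooth function satisfying
\begin{align}\label{eq:shr}
\Rc+\na^2 f=\frac12 g .
\end{align}
Shrinkers model singularities of the Ricci flow, so one wants to know how many of them a given space can carry.

This question is now well understood for K\"ahler metrics. Cifarelli \cite{Ci22} proved uniqueness on toric manifolds. Li and Zhang \cite{LZ24} treated toric orbifolds with bounded scalar curvature, and Esparza and Zhang \cite{EZ26} recently proved uniqueness on an arbitrary complex manifold. All of these arguments use the convexity of the Ding functional, which is not available for Riemannian metrics.

Without the K\"ahler condition, uniqueness under symmetry is mostly known in cohomogeneity one, where \eqref{eq:shr} is a system of ordinary differential equations. Kotschwar \cite{Ko08} showed that the $\SO(n)$-invariant shrinkers on $\R^n$, $S^n$ and $S^{n-1}\times\R$ are the standard ones. Four-dimensional shrinkers of cohomogeneity one are classified in \cite{CO26}. In cohomogeneity two, Tran \cite{Tr26} classified the four-dimensional toric shrinkers that are conformal to K\"ahler metrics.

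We consider the step after Kotschwar's theorem, in which $\SO(n)$ is replaced by $\SO(n-1)$. The orbit space is then a surface, and \eqref{eq:shr} remains a system of partial differential equations.

\begin{defn}
A Ricci shrinker $(M^n,g,f)$, $n\ge4$, is \emph{axially symmetric} if $\SO(n-1)$ acts on $M$ preserving $g$ and $f$, and the identity component of a principal isotropy group is conjugate to $\SO(n-2)$. The fixed point set $Z$, which may be empty, is the \emph{axis}.
\end{defn}

An orbit outside $Z$ is locally isometric to a round $(n-2)$-sphere, and we denote its radius by $w$. The standard examples are
\begin{align}\label{eq:list}
\R^n,\qquad S^n,\qquad S^{n-1}\times\R,\qquad S^{n-2}\times\R^2,\qquad S^{n-2}\times S^2 .
\end{align}
Our main theorem says that the Weyl tensor $W$ is controlled by its values on the critical set of $f$.

\begin{thm}\label{thm:A}
Let $(M^n,g,f)$ be an axially symmetric Ricci shrinker orbifold. On each connected component of $\{x\in M\setminus Z \mid W(x)\ne0\}$, the function
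\begin{align*}
w^{n-1}e^{-\frac{n-3}{n-2}f}\,|W|
\end{align*}
attains its maximum, and every maximum point is a critical point of $f$.

Consequently, if $W$ vanishes at all critical points of $f$ in $M\setminus Z$, then $(M,g)$ is a finite quotient of $\R^n$, $S^n$ or $S^{n-1}\times\R$.
\end{thm}

There is a companion statement in which $f$ is replaced by $w$, and $W$ by the Gauss curvature $K$ of the orbit space. Note that the critical orbits of $w$ are exactly the totally geodesic ones.

\begin{thm}\label{thm:B}
Let $(M^n,g,f)$ be an axially symmetric Ricci shrinker orbifold. On each connected component of $\{x\in M\setminus Z \mid K(x)\ne0\}$, the function $w^{n-2}e^{-f}|K|$ attains its maximum, and every maximum point is a critical point of $w$.

Consequently, if $K$ vanishes at all critical points of $w$ in $M\setminus Z$, then $(M,g)$ is a finite quotient of $\R^n$, $S^{n-1}\times\R$ or $S^{n-2}\times\R^2$.
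\end{thm}

Together they give the following uniqueness theorem for the Gaussian shrinker. The topology of $M$ is not prescribed.

\begin{thm}\label{thm:C}
For an axially symmetric Ricci shrinker orbifold $(M^n,g,f)$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $(M,g)$ is a flat cone $\R^n/\Gamma$.
\item The critical points of $f$ are isolated.
\item At no critical point of $f$ does $\Rc$ have the eigenvalue $1/2$ with multiplicity at least $n-2$.
\item No orbit in $M\setminus Z$ is totally geodesic.
\end{enumerate}
\end{thm}

For instance, (iii) holds if $|\Rc|^2<(n-2)/4$ on the critical set of $f$. This constant is sharp, as $S^{n-2}\times\R^2$ shows.

These results fall short of a full classification. We do not prove that every axially symmetric shrinker is a quotient of a space in \eqref{eq:list}. We show that any further example must have a critical orbit of $f$ on which $W\neq0$, and a totally geodesic orbit on which $K\ne0$; see also Remark \ref{rem:left}.

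The proof of Theorem \ref{thm:A} is a maximum principle. Under axial symmetry the Weyl tensor has only one component, and we multiply it by the weight in Theorem \ref{thm:A} to obtain a function $\Omega$. The gradient of $\Omega$ is a multiple of $T^*(\na f)$, where $T^*$ is the adjugate of a symmetric tensor $T$ on the orbit space. The term that obstructs a maximum principle for $\Omega$ is $\det T$. At a critical point of $\Omega$ with $\na f\ne0$, however, $T^*$ has a kernel. So this term vanishes, and what remains has the right sign. To prevent the maximum from escaping to infinity, we prove the a priori estimate $|\na w|\le1$.

Several ingredients come from earlier work.
\begin{itemize}
\item The vector $T^*(\na f)$ is, in this symmetry class, essentially the tensor $D$ of Cao and Chen \cite{CC13}.
\item The idea that the critical points of $f$ are the only obstruction was suggested by the linear perturbation theory of $\mathrm{O}(4)$-symmetric Einstein--scalar instantons in \cite{GMST98}.
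\item The estimate for $w$ adapts the localized maximum principle of Chen \cite{Ch09}, with cutoff functions built from $f$ as in \cite{LZ24}.
\item Shrinkers with $W=0$ were classified on manifolds in \cite{Zh09}, \cite{PW10}, \cite{CWZ11} and \cite{MS13}. We use the integral identity of \cite{CWZ11} and \cite{MS13}, and include the argument because we need it on orbifolds and for Theorem \ref{thm:B}.
\end{itemize}

The paper is organized as follows. Section 2 recalls the basic properties of shrinker orbifolds and derives the equations on the orbit space. Section 3 contains the estimate for $w$ and a criterion for the Ricci tensor to be parallel. The main theorems are proved in Section 4.

\section{Axially symmetric Ricci shrinker orbifolds}

\subsection{Preliminaries}

Local computations on an orbifold, including those at maximum points, are made in uniformizing charts. We normalize $f$ by
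\begin{align}\label{eq:norm}
R+|\na f|^2=f,
\end{align}
and write $\Delta_f=\Delta_M-\la\na f,\na\cdot\ra$. Our convention for the curvature tensor is $R_{ij}=R_{kikj}$. We use the standard identities (see \cite{PW10})
\begin{gather}
\Delta_f f=\frac n2-f,\qquad \Delta_fR=R-2|\Rc|^2,\qquad \Delta_fR_{ij}=R_{ij}-2R_{kilj}R_{kl},\label{eq:std1}\\
\na_kR_{ij}-\na_iR_{kj}=-R_{kijl}\na_lf,\qquad \na_k\big(e^{-f}R_{kijl}\big)=0.\label{eq:std2}
\end{gather}

\begin{prop}\label{prop:basic}
Let $(M^n,g,f)$ be a Ricci shrinker orbifold. Then $R\ge0$, the orbifold fundamental group is finite, and $f$ has a minimum point $p$. Moreover,
\begin{align*}
\frac14\big(d(p,x)-5n\big)_+^2\le f(x)\le\frac14\big(d(p,x)+\sqrt{2n}\big)^2,
\end{align*}
and $|B(p,r)|\le Cr^n$ for $r\ge1$.
\end{prop}

The inequality $R\ge0$ is due to Deng \cite{De25}. Given this, the other assertions are \cite[Propositions 3.9--3.11]{LZ24}. It follows that every polynomial in $f$ is integrable against $e^{-f}dV$.

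Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $(-\infty,1]$, $\eta=0$ on $[2,\infty)$ and $(\eta')^2\le C\eta$. For $S\ge1$, the function $\varphi=\eta(f/S)$ has compact support, and
\begin{align*}
\Delta_f\varphi=\frac{\eta'}{S}\Big(\frac n2-f\Big)+\frac{\eta''}{S^2}|\na f|^2 .
\end{align*}
Since $|\na f|^2\le f\le 2S$ on its support and $\eta'\le0$, we have
\begin{align}\label{eq:cut}
|\na\varphi|^2\le\frac{C\varphi}{S}\qquad\text{and}\qquad -\frac CS\le\Delta_f\varphi\le C,
\end{align}
with $C$ independent of $S$.

\subsection{Equations on the orbit space}

From now on $(M^n,g,f)$ is axially symmetric, and we set $q=n-2\ge2$.

In a chart, the action gives a Lie algebra $\mathfrak{so}(q+1)$ of Killing fields. Every isotropy algebra contains a conjugate of the maximal subalgebra $\mathfrak{so}(q)$, so it equals such a conjugate at each point $x\notin Z$. This subalgebra acts trivially on the normal space of the orbit at $x$, and has no nonzero fixed vector tangent to the orbit. Its zero set near $x$ is therefore a totally geodesic surface $B$ meeting the orbits orthogonally. Hence, near $x$,
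\begin{align}\label{eq:warp}
g=g_B+w^2g_{S^q},
\end{align}
where $g_{S^q}$ has curvature one, and $w$ and $f$ are functions on $B$. If $X_{ij}$ are the standard generators of $\mathfrak{so}(q+1)$, then $qw^2=\sum_{i<j}|X_{ij}|^2$. Thus $w$ is continuous on $M$ and vanishes exactly on $Z$.

In the rest of this subsection, $\na^2$, $\Delta$, $\dv$, $\tr$ and $\det$ refer to $g_B$. We identify symmetric tensors on $B$ with endomorphisms, and scalars with multiples of the identity. Let $K$ be the Gauss curvature of $g_B$, and put
\begin{align*}
v=\log w,\qquad H=-\frac{\na^2w}{w},\qquad A=\frac{1-|\na w|^2}{w^2},\qquad E=K+A-\tr H .
\end{align*}
Then $\na^2v=-H-dv\otimes dv$. For an invariant function $u$,
\begin{align*}
\Delta_fu=\Delta u+\la q\na v-\na f,\na u\ra .
\end{align*}

The functions $K$, $A$ and the eigenvalues of $H$ are sectional curvatures of $g$. In particular, they are bounded on $U\setminus Z$ for every compact $U\subset M$. The Ricci tensor equals $K+qH$ on $TB$ and $\tr H+(q-1)A$ on the tangent space of the orbit, so
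\begin{align}\label{eq:R}
R=2K+2q\tr H+q(q-1)A .
\end{align}
In a frame diagonalizing $H$, the Weyl tensor is diagonal. Its value on the plane $TB$ is
\begin{align*}
K-\frac{2K+q\tr H}{q}+\frac{R}{q(q+1)}=\frac{q-1}{q+1}E .
\end{align*}
Since $W$ is trace-free, its values on mixed planes and on orbital planes are $-\frac1q$ and $\frac{2}{q(q-1)}$ times this. Therefore,
\begin{align}\label{eq:W}
|W|^2=\frac{4(q-1)}{q+1}E^2 .
\end{align}

Set $\sigma=\la\na f,\na v\ra$. Equation \eqref{eq:shr} is equivalent to
\begin{align}\label{eq:red}
\na^2f=\frac12-K-qH\qquad\text{and}\qquad \sigma=\frac12-\tr H-(q-1)A .
\end{align}
We introduce the tensor
\begin{align}\label{eq:T}
T:=\na^2f-\sigma=q(A-H)-E .
\end{align}

For a symmetric tensor $Q$ on $B$, let $Q^*=\tr Q-Q$ be its adjugate. Then $Q^*Q=\det Q$ and $\la Q^*,Q\ra=2\det Q$. The Ricci identity gives, for any function $u$ on $B$,
\begin{align}\label{eq:cof}
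\dv(\na^2u)^*=-K\na u .
\end{align}

\begin{lem}\label{lem:grad}
On $M\setminus Z$, we have
\begin{align}
\dv H^*&=(K-H^*)\na v,\label{eq:dH}\\
\na K&=K\na f-q(K-H^*)\na v,\label{eq:dK}\\
\na A&=2(H-A)\na v,\label{eq:dA}\\
\na\sigma&=T\na v-H\na f,\label{eq:ds}\\
\na E&=(K-H)\na f-(q+1)E\na v.\label{eq:dE}
\end{align}
\end{lem}

\begin{proof}
Taking $u=w$ in \eqref{eq:cof} gives $\dv(wH^*)=K\na w$, which is \eqref{eq:dH}. Taking $u=f$ and using \eqref{eq:red} gives $\na K+q\dv H^*=K\na f$, which is \eqref{eq:dK}. The identities \eqref{eq:dA} and \eqref{eq:ds} follow by differentiating the definitions of $A$ and $\sigma$.

By \eqref{eq:red}, $E=K+qA+\sigma-\frac12$. Combining the last three identities with \eqref{eq:T}, we obtain
\begin{align*}
\na E=(K-H)\na f-q(K-H^*-H+A)\na v-E\na v .
\end{align*}
This is \eqref{eq:dE}, because $H+H^*=\tr H$.
\end{proof}

\begin{lem}\label{lem:LA}
Let $L=\Delta_f+2\la\na v,\na\cdot\ra$. On $M\setminus Z$, we have
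\begin{align*}
LA=A-2(q-1)A^2-2|H|^2\qquad\text{and}\qquad Lw^{-2}=w^{-2}-2(q-1)w^{-4}.
\end{align*}
\end{lem}

\begin{proof}
From \eqref{eq:T}, \eqref{eq:dH} and \eqref{eq:dA},
\begin{align*}
T\na v=-E\na v-\frac q2\na A\qquad\text{and}\qquad \dv H^*=E\na v+\frac12\na A .
\end{align*}
By \eqref{eq:red}, $\na\tr H=-\na\sigma-(q-1)\na A$. Hence \eqref{eq:ds} yields
\begin{align*}
\dv H=\na\tr H-\dv H^*=H\na f-\frac{q-1}{2}\na A .
\end{align*}
Taking the divergence of \eqref{eq:dA}, we find
\begin{align*}
\frac12\Delta A&=\la\dv H-\na A,\na v\ra-\la H-A,\,H+dv\otimes dv\ra\\
&=H(\na f,\na v)-\frac{q+2}{2}\la\na A,\na v\ra-|H|^2+A\tr H .
\end{align*}
Now $H(\na f,\na v)=\frac12\la\na A,\na f\ra+A\sigma$ by \eqref{eq:dA}, and $\sigma+\tr H=\frac12-(q-1)A$. This proves the first formula.

For the second, \eqref{eq:red} gives
\begin{align*}
\Delta_fv=-\tr H+(q-1)|\na v|^2-\sigma=(q-1)w^{-2}-\frac12,
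\end{align*}
and $Le^{-2v}=-2e^{-2v}\Delta_fv$.
\end{proof}

\section{Estimates without curvature assumptions}

\subsection{A gradient estimate for the radius of the orbits}

\begin{prop}\label{prop:lip}
On an axially symmetric Ricci shrinker orbifold, $|\na w|\le1$ on $M\setminus Z$.
\end{prop}

\begin{proof}
We must show that $A\ge0$. Fix $\epsilon>0$, and set $a=-A$ and $u=a-\epsilon w^{-2}$. By Lemma \ref{lem:LA},
\begin{align*}
Lu\ge u+2a^2 .
\end{align*}
Wherever $u>0$, we have
\begin{align}\label{eq:upos}
u\le a\qquad\text{and}\qquad |\na v|^2=w^{-2}+a\le(1+\epsilon^{-1})a .
\end{align}

Let $\varphi=\eta(f/S)$, and suppose that $\varphi u$ is positive somewhere. Since $A$ is locally bounded near $Z$, the function $u$ is negative near $Z$. Thus $\varphi u$ attains a positive maximum at a point of $M\setminus Z$. At this point $\varphi\na u=-u\na\varphi$, and
\begin{align*}
0\ge L(\varphi u)=\varphi Lu+u\Delta_f\varphi+2u\la\na v,\na\varphi\ra-2u\frac{|\na\varphi|^2}{\varphi}.
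\end{align*}
Using \eqref{eq:cut} and \eqref{eq:upos} and dividing by $a$, we get
\begin{align*}
2\varphi a\le\frac CS+C\Big(\frac{\varphi a}{S}\Big)^{1/2},
\end{align*}
where $C=C(n,\epsilon)$. Hence $\varphi u\le\varphi a\le C'/S$ at the maximum point, and so $\varphi u\le C'/S$ everywhere. Letting $S\to\infty$ gives $u\le0$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

We now define the two functions to which the maximum principle will be applied:
\begin{align}\label{eq:OX}
\Omega=w^{q+1}e^{-\frac{q-1}{q}f}E\qquad\text{and}\qquad \Xi=w^qe^{-f}K .
\end{align}

\begin{cor}\label{cor:decay}
The functions $\Omega$ and $\Xi$, extended by zero on $Z$, are continuous on $M$. If $M$ is noncompact, they tend to zero at infinity.
\end{cor}

\begin{proof}
Continuity holds because $K$ and $E$ are locally bounded near $Z$.

By Proposition \ref{prop:lip}, $w$ is $1$-Lipschitz on $M$, so $w^2\le C(1+f)$ by Proposition \ref{prop:basic}. We also have $0\le w^2A\le1$ and $w|\sigma|\le|\na f|\le\sqrt f$. The second equation in \eqref{eq:red} then gives $w^2|\tr H|\le C(1+f)$. Since $0\le R\le f$, it follows from \eqref{eq:R} that
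\begin{align*}
w^2\big(|K|+|E|\big)\le C(1+f)^2 .
\end{align*}
As $q\ge2$, both $|\Omega|$ and $|\Xi|$ are bounded by a polynomial in $f$ times $e^{-f/2}$. The conclusion follows because $f$ is proper.
\end{proof}

\subsection{A criterion for parallel Ricci tensor}

In this subsection all derivatives are taken on $M$. Set
\begin{align*}
P_{kij}=\na_kR_{ij}-\na_iR_{kj}.
\end{align*}

\begin{lem}\label{lem:par}
If a Ricci shrinker orbifold satisfies $|P|^2\le\frac34|\na\Rc|^2$ everywhere, then $\na\Rc=0$.
\end{lem}

\begin{proof}
By \eqref{eq:std1}, \eqref{eq:cut} and $0\le R\le f$,
\begin{align*}
2\int\varphi|\Rc|^2e^{-f}\,dV=\int R(\varphi-\Delta_f\varphi)e^{-f}\,dV\le C\int fe^{-f}\,dV .
\end{align*}
Hence $\int|\Rc|^2e^{-f}dV<\infty$.

From \eqref{eq:std2}, \eqref{eq:shr} and \eqref{eq:std1},
\begin{align*}
e^f\na_k(e^{-f}P_{kij})=R_{kilj}\na_k\na_lf=\frac12R_{ij}-R_{kilj}R_{kl}=\frac12\Delta_fR_{ij}.
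\end{align*}
Therefore, the vector field $X_k=R_{ij}(\na_kR_{ij}-2P_{kij})$ satisfies
\begin{align*}
e^f\na_k(e^{-f}X_k)=|\na\Rc|^2-|P|^2\ge\frac14|\na\Rc|^2 .
\end{align*}
We multiply by $\varphi^2e^{-f}$ and integrate by parts. Since $|X|\le3|\Rc||\na\Rc|$, the Cauchy--Schwarz inequality and \eqref{eq:cut} give
\begin{align*}
\int\varphi^2|\na\Rc|^2e^{-f}\,dV\le C\int|\na\varphi|^2|\Rc|^2e^{-f}\,dV\le\frac CS\int|\Rc|^2e^{-f}\,dV .
\end{align*}
The lemma follows by letting $S\to\infty$.
\end{proof}

\begin{prop}\label{prop:model}
Let $(M^n,g,f)$ be a Ricci shrinker orbifold and let $3\le m\le n$. Suppose that, near each point of an open dense set, $g$ is the product of a conformally flat $m$-dimensional metric and a flat $(n-m)$-dimensional metric. Then $(M,g)$ is a finite quotient of $\R^n$, $S^m\times\R^{n-m}$ or $S^{m-1}\times\R^{n-m+1}$.
\end{prop}

\begin{proof}
On the dense set, $P$ and $\na\Rc$ have components only along the first factor. The Cotton tensor of this factor vanishes, so there
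\begin{align*}
P_{kij}=\frac{1}{2(m-1)}\big(g_{ij}\na_kR-g_{kj}\na_iR\big).
\end{align*}
Thus
\begin{align*}
|P|^2=\frac{|\na R|^2}{2(m-1)}\le\frac{m}{2(m-1)}|\na\Rc|^2\le\frac34|\na\Rc|^2 .
\end{align*}
By continuity this holds on $M$, and Lemma \ref{lem:par} gives $\na\Rc=0$. The curvature tensor of a conformally flat metric is determined by its Ricci tensor. Hence $g$ is locally symmetric on the dense set, and therefore everywhere.

By the last identity in \eqref{eq:std1}, the Einstein constant $\lambda$ of each irreducible local factor satisfies $\lambda=2\lambda^2$. In particular, $\Rc\ge0$. A conformally flat, locally symmetric $m$-manifold with $\Rc\ge0$ is locally isometric to $\R^m$, $S^m$ or $S^{m-1}\times\R$. So $M$ is locally modeled on one of the three listed spaces.

Being complete, $M$ is a quotient of its model by a discrete group of isometries; see \cite[Section 13.3]{Th02}. The group is finite by Proposition \ref{prop:basic}.
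\end{proof}

\section{Proof of the main theorems}

\subsection{Two maximum principles}

We return to the notation of Section 2.2. In particular, $\Delta$ is the Laplacian of $g_B$. The following proposition is the key step.

\begin{prop}\label{prop:key}
Let $x\in M\setminus Z$.
\begin{enumerate}[label=(\roman*)]
\item If $\na\Omega(x)=0$ and $\na f(x)\ne0$, then
\begin{align*}
\Delta\Omega=\frac{q-1}{q^2}|\na f|^2\,\Omega\quad\text{at }x.
\end{align*}
\item If $\na\Xi(x)=0$ and $\na w(x)\ne0$, then
\begin{align*}
\Delta\Xi=q|\na v|^2\,\Xi\quad\text{at }x.
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
(i): By \eqref{eq:T}, $T^*=q(A-H^*)-E$. Since $K-H=E-A+H^*$, we have
\begin{align}\label{eq:KH}
K-H=\frac{q-1}{q}E-\frac1qT^* .
\end{align}
Write $\mu=w^{q+1}e^{-\frac{q-1}{q}f}$, so that $\Omega=\mu E$. Substituting \eqref{eq:KH} into \eqref{eq:dE}, we obtain
\begin{align}\label{eq:dO}
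\na\Omega=-\frac\mu q\,T^*\na f .
\end{align}

Next, $T^*=(\na^2f)^*-\sigma$, so \eqref{eq:cof} and \eqref{eq:ds} give
\begin{align*}
\dv T^*=-(K-H)\na f-T\na v .
\end{align*}
Using $\na^2f=T+\sigma$ and $\sigma\tr T-T(\na f,\na v)=T^*(\na f,\na v)$, we compute
\begin{align}
\dv(T^*\na f)&=-(K-H)(\na f,\na f)-T(\na f,\na v)+2\det T+\sigma\tr T\notag\\
&=-\frac{q-1}{q}E|\na f|^2+2\det T+\Big\la T^*\na f,\ \frac1q\na f+\na v\Big\ra .\label{eq:divD}
\end{align}

At $x$, equation \eqref{eq:dO} says that $T^*\na f=0$. Since $\na f(x)\ne0$, this forces $\det T=\det T^*=0$. Hence only the first term of \eqref{eq:divD} survives at $x$, and
\begin{align*}
\Delta\Omega=-\frac\mu q\dv(T^*\na f)=\frac{q-1}{q^2}|\na f|^2\,\Omega .
\end{align*}

(ii): By \eqref{eq:dK},
\begin{align}\label{eq:dX}
\na\Xi=qw^qe^{-f}H^*\na v .
\end{align}
By \eqref{eq:dH} and $\na^2v=-H-dv\otimes dv$,
\begin{align*}
\dv(H^*\na v)=K|\na v|^2-2\det H-2H^*(\na v,\na v).
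\end{align*}
At $x$ we have $H^*\na v=0$ and $\na v\ne0$, so $\det H=0$. Taking the divergence of \eqref{eq:dX} gives the formula.
\end{proof}

\subsection{Uniqueness}

\subsubsection*{Proof of Theorem \ref{thm:A}}

By \eqref{eq:W} and \eqref{eq:OX}, the function in the theorem is a positive constant multiple of $|\Omega|$. Let $U$ be a connected component of $\{\Omega\ne0\}$. Then $U\subset M\setminus Z$, and $\Omega$ has a fixed sign on $U$. By Corollary \ref{cor:decay}, $|\Omega|$ vanishes on $\partial U$ and tends to zero at infinity, so it attains its maximum over $\overline U$ in $U$.

Let $x$ be any maximum point. Then $\na\Omega(x)=0$ and $\Delta|\Omega|(x)\le0$. If $\na f(x)\ne0$, Proposition \ref{prop:key} (i) gives
\begin{align*}
\Delta|\Omega|=\frac{q-1}{q^2}|\na f|^2|\Omega|>0\quad\text{at }x,
\end{align*}
a contradiction. Hence $x$ is a critical point of $f$.

If $W$ vanishes at all critical points of $f$ in $M\setminus Z$, then no such component $U$ exists. Thus $W=0$ on the open dense set $M\setminus Z$. Since $n\ge4$, the metric is locally conformally flat there, and Proposition \ref{prop:model} with $m=n$ completes the proof. \qed

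\subsubsection*{Proof of Theorem \ref{thm:B}}

The first assertion follows in the same way, with $\Xi$ and Proposition \ref{prop:key} (ii) in place of $\Omega$ and Proposition \ref{prop:key} (i).

Suppose that $K$ vanishes at all critical points of $w$ in $M\setminus Z$. Then $K\equiv0$, and $H^*\na w\equiv0$ by \eqref{eq:dX}. Near a point where $\na w\ne0$, set $e_1=\na w/|\na w|$ and complete it to an orthonormal frame $e_1,e_2$ of $B$. The condition $H^*e_1=0$ means that
\begin{align*}
\na^2w(e_1,e_2)=\na^2w(e_2,e_2)=0 .
\end{align*}
Hence the frame is parallel on $B$, and in suitable local coordinates
\begin{align*}
g=ds^2+\big(dt^2+w(t)^2g_{S^q}\big).
\end{align*}
The same form holds, with $w$ constant, in the interior of $\{\na w=0\}$. It therefore holds on an open dense subset of $M$. The metric in parentheses is conformally flat, so Proposition \ref{prop:model} with $m=n-1$ completes the proof. \qed

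\subsubsection*{Proof of Theorem \ref{thm:C}}

Assume (i). On the cover $\R^n$, we have $f=|x|^2/4$ after a translation, so (ii) and (iii) hold. Since $A=0$, we have $|\na w|=1$, which gives (iv).

Assume (ii) or (iii). If $x\notin Z$ were a critical point of $f$, its whole orbit would be critical, which contradicts (ii). Moreover, $\sigma(x)=0$, so by \eqref{eq:red} the Ricci tensor would equal $1/2$ on the $(n-2)$-dimensional tangent space of the orbit, which contradicts (iii). Thus, in either case, all critical points of $f$ lie on $Z$. By Theorem \ref{thm:A}, $M$ is a finite quotient of $\R^n$, $S^n$ or $S^{n-1}\times\R$. In the last two cases both (ii) and (iii) fail. Hence (i) holds.

Finally, assume (iv). Then $w$ has no critical point in $M\setminus Z$. By Theorem \ref{thm:B}, either (i) holds or $M$ is a finite quotient of $S^{n-k}\times\R^k$ with $k\in\{1,2\}$. In the latter case, the lifted Killing fields preserve $f$, so they lie in $\mathfrak{so}(n-k+1)\oplus\mathfrak{so}(k)$. Their components in the abelian algebra $\mathfrak{so}(k)$ vanish, because $\mathfrak{so}(n-1)$ is semisimple. So $w$ is a function on the compact factor and attains a positive maximum. This contradicts (iv), and the proof is complete. \qed

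\begin{rem}\label{rem:left}
At a critical point of $f$ in $M\setminus Z$, differentiating \eqref{eq:dO} gives
\begin{align*}
\na^2\Omega=-\frac\mu q\det(\na^2f)\,g_B .
\end{align*}
Hence the maximum points in Theorem \ref{thm:A} also satisfy $E\det(\na^2f)\ge0$. In the same way, \eqref{eq:dX} shows that those in Theorem \ref{thm:B} satisfy $K\det(\na^2w)\ge0$. Such maxima do occur, on $S^{n-2}\times\R^2$ and on $S^n$ respectively, so neither hypothesis can simply be dropped. Whether they can occur on a shrinker that is not a quotient of a space in \eqref{eq:list} is not decided here.
\end{rem}

\begin{thebibliography}{GMST98}

\bibitem[CC13]{CC13} H.-D. Cao, Q. Chen, \emph{On Bach-flat gradient shrinking Ricci solitons}, Duke Math. J. 162 (2013), 1149--1169.

\bibitem[CWZ11]{CWZ11} X. Cao, B. Wang, Z. Zhang, \emph{On locally conformally flat gradient shrinking Ricci solitons}, Commun. Contemp. Math. 13 (2011), 269--282.

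\bibitem[Ch09]{Ch09} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem[Ci22]{Ci22} C. Cifarelli, \emph{Uniqueness of shrinking gradient K\"ahler-Ricci solitons on non-compact toric manifolds}, J. London Math. Soc. 106 (2022), 3746--3791.

\bibitem[CO26]{CO26} \emph{Classification of four dimensional cohomogeneity one shrinking gradient Ricci solitons}, preprint, arXiv:2612.32896.

\bibitem[De25]{De25} Y. Deng, \emph{Rigidity of positively curved steady gradient Ricci solitons on orbifolds}, arXiv:2504.14525.

\bibitem[EZ26]{EZ26} C. Esparza, J. Zhang, \emph{A Matsushima theorem, uniqueness and K-polystability for K\"ahler-Ricci shrinkers}, arXiv:2610.03592.

\bibitem[GMST98]{GMST98} J. Garriga, X. Montes, M. Sasaki, T. Tanaka, \emph{Canonical quantization of cosmological perturbations in the one-bubble open universe}, Nuclear Phys. B 513 (1998), 343--374.

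\bibitem[Ko08]{Ko08} B. Kotschwar, \emph{On rotationally invariant shrinking Ricci solitons}, Pacific J. Math. 236 (2008), 73--88.

\bibitem[LZ24]{LZ24} Y. Li, W. Zhang, \emph{Uniqueness of K\"ahler Ricci shrinkers on toric orbifolds}, arXiv:2410.21950.

\bibitem[MS13]{MS13} O. Munteanu, N. Sesum, \emph{On gradient Ricci solitons}, J. Geom. Anal. 23 (2013), 539--561.

\bibitem[PW10]{PW10} P. Petersen, W. Wylie, \emph{On the classification of gradient Ricci solitons}, Geom. Topol. 14 (2010), 2277--2300.

\bibitem[Th02]{Th02} W. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, lecture notes, electronic edition, 2002.

\bibitem[Tr26]{Tr26} H. Tran, \emph{Toric conformally K\"ahler shrinkers in dimension four}, arXiv:2612.49770.

\bibitem[Zh09]{Zh09} Z.-H. Zhang, \emph{Gradient shrinking solitons with vanishing Weyl tensor}, Pacific J. Math. 242 (2009), 189--200.

\end{thebibliography}
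\end{document}
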